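# Ball volumes and the exact size of optimal quantizers on Grassmann manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Rider and Liu computed the volume of chordal balls of radius at most 1 in a Grassmann manifold. They used it to bracket the optimal quantizer between a sphere-covering bound and a random-coding bound. In high dimension these bounds differ by a factor $e^{1-\gamma}\approx1.53$ in code size. We extend the volume formula to large radii, with explicit errors, and we close the gap. The smallest code with mean distortion $D$ has $(e^{-\gamma}+o(1))/v(D)$ words, where $v(D)$ is the volume of a ball of radius $\sqrt D$. This holds uniformly in all dimensions, over $\mathbb R$ and $\mathbb C$, whenever $D$ is many standard deviations below the mean squared distance. The main step is a new converse: $K$ balls of volume $v$ always leave a fraction at least $e^{-Kv}-o(1)$ uncovered.

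## 1. Introduction

### 1.1 Setting

Let $\mathbb L=\mathbb R$ (with $\beta=1$) or $\mathbb L=\mathbb C$ (with $\beta=2$), and let $1\le p\le q<n$. The case $p>q$ reduces to this one by taking orthogonal complements. We identify subspaces with their orthogonal projectors. The squared chordal distance between $P\in\mathcal G_{n,p}(\mathbb L)$ and $Q\in\mathcal G_{n,q}(\mathbb L)$ is
$$f(P,Q)=\operatorname{tr}P(I-Q).$$
Let $P$ be uniformly distributed. The volume of a ball of radius $\sqrt t$ is $v(t)=\Pr(f\le t)$. The distortion-rate and rate-distortion functions are
$$D^*(K)=\min_{Q_1,\dots,Q_K}\mathbb E\min_i f(P,Q_i),\qquad K^*(D)=\min\{K:D^*(K)\le D\}.$$

Put $r=n-q$, $k=\min(p,r)$, $l=\max(p,r)$, and
$$m=\frac{\beta kl}2,\qquad \mu=\mathbb Ef=\frac{kl}n,\qquad a=\frac\beta2(l-k+1)-1,\qquad b=\frac\beta2(q-p+1)-1,$$
$$\mathfrak c=\frac1{\Gamma(m+1)}\prod_{i=1}^k\frac{\Gamma(\beta(n-i+1)/2)}{\Gamma(\beta(n-l-i+1)/2)} .$$
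We have $b\ge0$ except when $\mathbb L=\mathbb R$ and $p=q$, where $b=-1/2$.

Euler's constant is $\gamma$. The constants $C,c,\Lambda_0$ and those implied by $O(\cdot)$ and $\asymp$ are absolute unless stated otherwise.

### 1.2 Previous results

**Volume.** Dai, Rider and Liu [1, 2] proved that, for $t\le1$,
$$v(t)=\mathfrak c\,t^m\Big(1-\frac{bm}{m+1}\,t+o(t)\Big),\tag{1}$$
with $v(t)=\mathfrak c t^m$ exactly if $b=0$. For larger radii the following are known:

- the exponential order of $v$ for fixed $p,q$ [3, 4];
- exact determinantal, Pfaffian and recursive representations [5, 6, 7];
- a Gaussian approximation near the mean [5];
- large deviation rates for the equivalent conductance problem [8].

**Quantization.** The bounds of [1, 2] are
$$\frac m{m+1}-o(1)\le(\mathfrak cK)^{1/m}D^*(K)\le\Gamma\Big(1+\frac1m\Big)+o(1)\qquad(K\to\infty).\tag{2}$$
The two constants are $1-1/m+O(m^{-2})$ and $1-\gamma/m+O(m^{-2})$. Code size depends on their $m$-th powers, so a factor tending to $e^{1-\gamma}$ is left undetermined. For fixed $p,q$ the limit of $n^{-1}\log K^*(D)$ is known [1, 2, 4]. Later bounds [5, 9] cover other rates and other sources. To my knowledge, none closes this gap.

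**Partial coverings.** Erdős, Few and Rogers [10] showed that equal balls of total density 1 cover at most about $0.92$ of a high-dimensional space, whereas random balls cover $1-1/e$. Hoehner and Kur [11] proved that $1-1/e$ is asymptotically optimal for $N$ caps in antipodal pairs on $S^{n-1}$, provided $N\to\infty$ and $\log N=o(\sqrt n)$. This is the case $\mathbb L=\mathbb R$, $p=q=1$, at low rate. They left larger $N$ open.

### 1.3 New results

For $0<t<k$ define
$$\tilde v(t)=\mathfrak c\,m\int_0^ts^{m-1}\Big(1-\frac sk\Big)^{kb}ds,\qquad\tau=\frac t{k-t},\qquad\vartheta=\sqrt{kl/t}-\sqrt k-\sqrt l .$$

**Theorem 1 (volume).**

(a) If $b\ge0$, then $v(t)\le\tilde v(t)$ for all $0<t<k$. Whenever $\vartheta\ge5$,
$$\frac{v(t)}{\tilde v(t)}\ge\big(1-4e^{-\vartheta^2/8}\big)\exp\Big(-4b\Big(1+\frac{\sqrt k}\vartheta\Big)\frac{(k-1)(k+2)\,\tau^2}l\Big).$$

(b) If $b=-1/2$, there is a constant $C_k$, depending only on $k$, such that $|v(t)/\tilde v(t)-1|\le C_k\tau^2/l$ whenever $\tau^2\le l/C_k$.

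As $t\to0$ this gives (1) with $O(t^2)$ in place of $o(t)$. For fixed $p,q$ and $\eta>0$, it has relative error $O(1/n)$ on the whole range $t\le(1-\eta)p$. For $b=0$ it gives $v(t)=\mathfrak ct^m(1-O(e^{-\eta^2l/32}))$ for all $t\le(1-\eta)kl/(\sqrt k+\sqrt l)^2$, a range that can be of order $n$.

The next two theorems are the main results. They depend on the dimensions only through the parameter
$$\Lambda(D)=\frac{n^2(\mu-D)^2}{(p-D)(r-D)}\ \ge\ pr\Big(1-\frac D\mu\Big)^2,\qquad0<D<\mu .$$

**Theorem 2 (covering converse).** If $\Lambda=\Lambda(D)\ge\Lambda_0$, then for every $K$ and all $Q_1,\dots,Q_K\in\mathcal G_{n,q}(\mathbb L)$,
$$\Pr\Big(\min_if(P,Q_i)>D\Big)\ge e^{-Kv(D)}-C\,\frac{\log^2\Lambda}{\sqrt\Lambda}.$$

The sphere-covering argument gives only $1-Kv(D)$. Random centres leave $(1-v(D))^K\le e^{-Kv(D)}$ uncovered on average, so the main term is sharp.

**Theorem 3 (optimal code size).** If $\Lambda=\Lambda(D)\ge\Lambda_0$, then
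$$K^*(D)=\frac{e^{-\gamma}}{v(D)}\Big(1+O(\Lambda^{-1/7})\Big).$$
A random code of this size has expected distortion at most $D$.

No relation between $n$, $p$ and $q$ is assumed. The condition $\Lambda\to\infty$ is equivalent to $(\mu-D)/\sqrt{\operatorname{Var}f}\to\infty$ (see §3). It therefore includes high, linear and vanishing rates.

**Corollary 4.**

(a) Fix $p,q$ and $\eta>0$. Uniformly for $0<D\le(1-\eta)p$,
$$K^*(D)=\frac{e^{-\gamma}}{\mathfrak c\,D^m(1-D/p)^{pb}}\big(1+O_{p,q,\eta}(n^{-1/7})\big).$$

(b) For large $m$, the lower and upper limits of $(\mathfrak cK)^{1/m}D^*(K)$ as $K\to\infty$ both equal $1-\gamma/m+O(m^{-8/7})$.

(c) The optimal normalized second moment $\mathsf G_d$ of vector quantizers in $\mathbb R^d$ (Zador's constant) satisfies
$$2\pi e\,\mathsf G_d=1+\frac{\log(\pi d)-2\gamma}d+O(d^{-8/7}).$$

(d) The largest fraction of $S^{n-1}$ covered by $N/2$ antipodal pairs of caps, each cap of measure $1/N$, tends to $1-1/e$ as $n,N\to\infty$ in any manner.

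Part (c) shows that Zador's upper bound [12] is sharp to order $1/d$. This confirms to that order the lower bound conjectured by Conway and Sloane [13], which Ordentlich [14] showed to agree with Zador's bound up to $O(d^{-2}\log^2d)$. Part (d) removes the growth restriction in [11].

The exponent $1/7$ is not optimized. When $k$ and $q-p$ are both proportional to $n$, Theorem 1 does not give relative error $o(1)$ for large balls. Theorems 2 and 3 still apply there, in terms of $v$.

### 1.4 Method

We move $P$ by a small random rotation, which preserves its law. Conditionally on $P$, each nearby ball becomes approximately a Gaussian half-space of small measure. Such half-spaces cannot cover much more than independent events would. Jensen's inequality then removes the conditioning. The use of invariance under a random evolution was suggested by work on competing particle systems [15].

We use the classical law of the principal angles (see [2]). The $k$ nonzero eigenvalues $x_j$ of $P(I-Q)P$ have density
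$$\pi(x)\propto\prod_jx_j^a(1-x_j)^b\prod_{i<j}|x_i-x_j|^\beta\quad\text{on }(0,1)^k,\tag{3}$$
and $f=\sum_j x_j$. Note that $m=k(a+1)+\beta k(k-1)/2$. We write $\rho=v'$ for the density of $f$.

## 2. Proof of Theorem 1

Let $\Xi$ be a $k\times l$ matrix of independent standard Gaussians over $\mathbb L$, with $\mathbb E|\Xi_{ij}|^2=1$. Put $W=\Xi\Xi^*/\|\Xi\|_F^2$. Then $W$ is independent of $\|\Xi\|_F$, and its eigenvalues have density proportional to $\prod w_j^a\prod|w_i-w_j|^\beta$ on the simplex.

Substitute $x=tw$ in (3), and identify the constant from (1). This gives
$$\rho(t)=\mathfrak c\,m\,t^{m-1}\,\mathbb E\big[\det(I-tW)^b;\ tW<I\big].\tag{4}$$
Write $kW=I+Y$. Then $\operatorname{tr}Y=0$ and $I-tW=(1-t/k)(I-\tau Y)$. Hence
$$\rho(t)=\tilde v'(t)\,J,\qquad J=\mathbb E\big[\det(I-\tau Y)^b;\ \tau Y<I\big].$$
The claimed bounds improve as $t$ decreases, so it suffices to prove them for $J$.

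Let $\Sigma=\operatorname{tr}Y^2$. The Wishart moments $\mathbb E\operatorname{tr}(\Xi\Xi^*)^2=kl(k+l+2/\beta-1)$ and $\mathbb E\|\Xi\|_F^4=kl(kl+2/\beta)$ give
$$\mathbb E\Sigma=\frac{k(k-1)(k+2/\beta)}{kl+2/\beta}\le\frac{(k-1)(k+2)}l.\tag{5}$$
For $0<\delta\le1$ and $x\le1-\delta$ we have $-x-x^2/(2\delta)\le\log(1-x)\le-x$. Therefore
$$I-\tau Y\ge\delta I\quad\Longrightarrow\quad-\frac{\tau^2\Sigma}{2\delta}\le\log\det(I-\tau Y)\le0.\tag{6}$$

**(a)** By (6), $J\le1$.

For the lower bound, recall that $\Pr(\|\Xi\|\ge\sqrt k+\sqrt l+x)\le e^{-x^2/2}$ over both fields [17, Ch. 6]. Also $\Pr(\|\Xi\|_F^2\ge kl)\ge1/4$. By independence, the event
$$E=\Big\{\sqrt{kl\|W\|}\le\sqrt k+\sqrt l+\vartheta/2\Big\}$$
has probability at least $1-4e^{-\vartheta^2/8}\ge1/2$.

Put $R=\sqrt{kl/t}=\sqrt k+\sqrt l+\vartheta$. On $E$ we have $1-t\|W\|\ge\vartheta/(2R)$. Moreover $1-t/k=1-l/R^2\le2(\sqrt k+\vartheta)/R$. So (6) applies on $E$ with $\delta=\vartheta/(4(\sqrt k+\vartheta))$. Jensen's inequality conditionally on $E$ gives $J\ge\Pr(E)\exp(-b\tau^2\,\mathbb E\Sigma/\delta)$. Now use (5).

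**(b)** If $k=1$ then $J=1$, so assume $k\ge2$. Let $E=\{\tau\|Y\|\le1/2\}$. Then $\Pr(E^c)\le4\tau^2\mathbb E\Sigma$. On $E$ we have $\tau^2\Sigma\le k/4$, so (6) gives $1\le\det(I-\tau Y)^{-1/2}\le1+C_k\tau^2\Sigma$. By (5), it remains to bound the contribution of $E^c$ to $J$.

The eigenvalues $y_j$ of $Y$ lie in $(-1,k-1)$, so $E^c$ is empty if $\tau\le1/(2k)$. Otherwise the hypothesis, with $C_k$ large, forces $a\ge l/4\ge1$.

The density of $y$ on $\{\sum y_j=0\}$ is proportional to $\prod(1+y_j)^a\prod|y_i-y_j|$. Put $d=k-1+\binom k2$. Restricting to $|y|\le a^{-1/2}/2$ shows that the normalizing integral is at least $c_ka^{-d/2}$. On $E^c$,
$$\prod_j(1+y_j)^a\le e^{-a\Sigma/(2k)}\le e^{-a/(8k\tau^2)}.$$
By scaling, the integral of $\prod|y_i-y_j|\prod(1-\tau y_j)^{-1/2}$ over the simplex $\{\sum y_j=0,\ \tau y_j<1\}$ equals $C_k\tau^{-d}$ with $C_k<\infty$. The contribution of $E^c$ is therefore at most
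$$C_k(a/\tau^2)^{d/2}e^{-a/(8k\tau^2)}=O_k(\tau^2/l).\qquad\blacksquare$$

## 3. Local growth of the volume in all dimensions

For $0<t<\mu$ define
$$u(t)=(p-t)(r-t),\qquad w(t)=t(q-p+t),\qquad G(t)=t(1-t/k),$$
$$\Delta(t)=\frac{\beta n}2(\mu-t)=\frac\beta2\big(u(t)-w(t)\big),\qquad\lambda(t)=\frac{\Delta(t)}{G(t)} .$$
Then $\Lambda=(u-w)^2/u$, and $\lambda$ is decreasing because $\mu<k$. Since $k\le n/2$, we have $l-t\ge l/2$. It follows that, at every such $t$,
$$G\le\frac{2tu}{kl}\le\frac{2u}n,\qquad\Lambda\le u\le kl,\qquad\lambda t\ge\Delta\ge\frac\Lambda2,\qquad\lambda\cdot(\mu-t)\ge\frac\Lambda4.\tag{7}$$

To interpret $\Lambda$, put $z=n(\mu-t)/\sqrt{u(\mu)}$. Since $1/4\le u(\mu)\le u(t)\le u(\mu)+n(\mu-t)$, we have $z^2/(1+2z)\le\Lambda\le z^2$. The standard formula $\operatorname{Var}f=\frac{(2/\beta)u(\mu)}{(n-1)(n+2/\beta)}$ then gives the equivalence stated after Theorem 3.

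Fix $D$ with $\Lambda(D)$ large. From now on, $u,w,G,\Delta,\lambda,\Lambda$ without an argument denote the values at $D$. Define the window
$$\mathcal W=[D-h,D+h],\qquad h=\frac\Lambda{10\lambda}.$$
Let $t=D+y/\lambda\in\mathcal W$. By (7), each of $t$, $\mu-t$, $p-t$, $r-t$ differs from its value at $D$ by a factor within $1\pm4|y|/\Lambda$. Consequently
$$u(t),\ G(t),\ \Delta(t),\ \lambda(t),\ \Lambda(t)\ \text{ equal their values at $D$ times }e^{O(|y|/\Lambda)}.\tag{8}$$

**Proposition 5.** Let $F=\log v$ and $\Lambda\ge\Lambda_0$.

1. $v(s)\le v(t)e^{-\lambda(t)(t-s)}$ for $0<s\le t<\mu$.
2. $v$ is convex on $\{t>0:\Delta(t)\ge1\}$.
3. $F'\asymp\lambda$ almost everywhere on $\mathcal W$. In particular $v(D)\le e^{-c\Lambda}$.
4. There is $\lambda_*\asymp\lambda$ such that, for $|y|\le\log\Lambda$,
$$F(D+y/\lambda_*)=F(D)+y+O(\Lambda^{-1/6}\log^2\Lambda).$$

**Proof.** Put
$$g_j=x_j(1-x_j),\qquad V=\sum_j g_j,\qquad\bar V(t)=\mathbb E[V\mid f=t].$$
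By concavity, $V\le G(f)$. For a vector field $\xi$ write $\operatorname{div}\xi=\pi^{-1}\sum_j\partial_j(\pi\xi_j)$. Each field used below has bounded divergence and satisfies $|\xi_j|\le\text{const}\cdot g_j$. Since $a,b>-1$, there are no boundary terms, and for smooth $\chi$,
$$\mathbb E\Big[\chi(f)\operatorname{div}\xi+\chi'(f)\sum_j\xi_j\Big]=0.\tag{9}$$

*Step 1: the field $g$.* From (3),
$$\operatorname{div}g=\sum_j\big[(a+1)(1-x_j)-(b+1)x_j\big]+\beta\sum_{i<j}(1-x_i-x_j)=\frac{\beta n}2(\mu-f).$$
So (9) gives, for almost every $t<\mu$,
$$\rho(t)\bar V(t)=\int_0^t\Delta(s)\rho(s)\,ds=\Delta(t)v(t)+\frac{\beta n}2\int_0^tv(s)\,ds.$$
Hence $F'(t)\ge\lambda(t)$, which proves (1) of the proposition. In turn $\int_0^tv\le v(t)/\lambda(t)$, and (7) gives
$$\Delta(t)\le F'(t)\bar V(t)\le\Delta(t)\big(1+4/\Lambda(t)\big).\tag{10}$$

*Step 2: the field $g/(V+\epsilon)$.* Since $g\cdot\nabla V=\sum g_j(1-2x_j)\le V$, this field has divergence at least $(\Delta(f)-1)/(V+\epsilon)$. Apply (9) with $\chi\ge0$ supported where $\Delta(\cdot)>1$. Use the conditional Jensen inequality and let $\epsilon\to0$. In the sense of distributions,
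$$\rho'(t)\ge(\Delta(t)-1)\,\rho(t)/\bar V(t)\ge0 .$$
This proves part 2. Together with (10) and (8), it gives $\rho'\ge(1-\theta)\rho^2/v$ on $\mathcal W$, where $\theta=C/\Lambda$. Equivalently,
$$F''\ge-\theta F'^2,\quad\text{that is, }v^\theta\text{ is convex on }\mathcal W.\tag{11}$$

*Step 3: a field tangent to the level sets of $f$.* Let $\tilde g_j=x_jg_j$. Using $\sum x_j^2=f-V$, we find
$$\operatorname{div}\tilde g=\sum_j\big[(a+2)g_j-(b+1)x_j^2\big]+\beta\sum_{i<j}(g_i+g_j-x_ix_j)=\kappa V-\frac\beta2w(f),$$
where $\kappa=\beta(n-1)/2+1\le n$. Put $\alpha=V^{-1}\sum\tilde g_j\in[0,1]$. Then
$$g\cdot\nabla\alpha=V^{-1}\sum_jg_j\big(2x_j-3x_j^2-\alpha(1-2x_j)\big)\in[-2,2].$$
The field $\xi=\tilde g-\alpha g$ has $\sum\xi_j=0$. So by (9), its divergence $\kappa V-\frac\beta2w(f)-\alpha\Delta(f)-g\cdot\nabla\alpha$ has conditional mean zero given $f$. Thus, for almost every $t<\mu$,
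$$\frac\beta2w(t)-2\le\kappa\bar V(t)\le\frac\beta2u(t)+2.\tag{12}$$

*Step 4: comparison with a concave function.* We claim that there is a concave function $F_0$ with
$$F_0'(t)\le m/t,\qquad|F-F_0|\le B:=C\sqrt u\log u\quad\text{on }\mathcal W.\tag{13}$$

If $b\ge0$, take $F_0=F$. By (4), $\rho(t)/t^{m-1}$ is nonincreasing, so $F'\le m/t$. The decreasingly ordered variables $s_j=\sqrt{x_j}$ have density proportional to
$$\prod_j s_j^{2a+1}(1-s_j^2)^b\prod_{i<j}(s_i-s_j)^\beta(s_i+s_j)^\beta,$$
which is log-concave because $a\ge-1/2$. By Prékopa's theorem (marginals of log-concave functions are log-concave), $\delta\mapsto F(\delta^2)$ is concave. It is also increasing, so its composition with $\sqrt t$, which is $F$, is concave.

Now let $b=-1/2$, so that $\beta=1$ and $n=k+l$. Put
$$v_0(t)=\mathbb E\Big[\prod_j(1-x_j)^{1/2};\ f\le t\Big],\qquad F_0=\log\big(m^{k/2}v_0\big).$$
Up to a constant factor, $v_0$ is the distribution function of $f$ under (3) with $b=0$. By the previous paragraph, $F_0$ is concave and $F_0'\le m/t$.

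To bound $v_0$ from below, let $\epsilon=1/m\le1/2$ and
$$\psi(x)=(1-\epsilon)x+\big(\epsilon-\sqrt{\epsilon(1-x)}\big)_+ .$$
This is an increasing bijection of $[0,1]$ with
$$(1-\epsilon)x\le\psi(x)\le x,\qquad\psi'(x)\ge\max\Big(1-\epsilon,\ \tfrac12\sqrt{\epsilon/(1-x)}\Big).$$
Applied coordinatewise, $\psi$ maps $\{f\le t\}$ into itself. It multiplies $\prod x_j^a\prod|x_i-x_j|$ by at least $(1-\epsilon)^m\ge1/4$. Changing variables gives $v_0\ge\frac14(2\sqrt m)^{-k}v$.

To bound $v_0$ from above, use $\prod(1-x_j)\le(1-f/k)^k$. Condition on $f\le t$, where $t\in\mathcal W$. By part 1 and (7), $(t-f)/(k-t)$ is then stochastically dominated by a standard exponential variable. Hence
$$v_0(t)\le\big(Ck(1-t/k)\big)^{k/2}v(t).$$
Finally, $m(1-t/k)\le u(t)$ and $u(t)\ge u(\mu)=(kl/n)^2\ge k^2/4$. So $|F-F_0|\le Ck\log(ku)\le B$, which proves (13).

*Step 5: proof of part 3.* The lower bound follows from Step 1 and (8). For the upper bound it suffices, by (8), to show $F'(D)\le C\lambda$ for almost every $D$ with $\Lambda(D)$ large.

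If $w\ge u/2$, then (12) and (7) give $\bar V(D)\ge u/(8n)\ge G/16$. The bound follows from (10).

If $w<u/2$, then $\Lambda\ge u/4$, and $\lambda\ge m/(4D)$ by (7). By (13),
$$F(D+h)-F(D)\le mh/D+2B\le C\Lambda.$$
The convexity in (11) gives $1+\theta hF'(D)\le e^{C\theta\Lambda}\le C$. Since $\theta h\asymp1/\lambda$, the bound follows.

The estimate $v(D)\le e^{-c\Lambda}$ follows from $v(D+h)\le1$.

*Step 6: proof of part 4.* Let $z=\Lambda^{5/6}/\lambda\le h$.

Suppose first that $u>\Lambda^{4/3}$. Then $(u-w)/u=\sqrt{\Lambda/u}<\Lambda^{-1/6}$. By (8) and (12), $\kappa\bar V(t)=\frac\beta2u\,(1+O(\Lambda^{-1/6}))$ for $|t-D|\le z$. By (10), $F'=\lambda_*(1+O(\Lambda^{-1/6}))$ there, with $\lambda_*=2\kappa\Delta/(\beta u)$. Part 3 gives $\lambda_*\asymp\lambda$, and integration gives the claim.

Suppose instead that $u\le\Lambda^{4/3}$. Let $\lambda_*$ be the right derivative of $F$ at $D$. By (11) and part 3, for a suitable $C$ the function
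$$H(t)=F(t)-F(D)-\lambda_*(t-D)+C\lambda^2(t-D)^2/\Lambda$$
is convex and nonnegative on $\mathcal W$, with $H(D)=0$. By (13),
$$H(D+z)+H(D-z)\le4B+2C\Lambda^{2/3}=O(\Lambda^{2/3}\log\Lambda).$$
Convexity gives $0\le H(t)\le\frac{|t-D|}z\,O(\Lambda^{2/3}\log\Lambda)$ for $|t-D|\le z$. This implies the claim. ∎

## 4. A Gaussian inequality

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $M=\varphi/\Phi$. The next lemma is a one-sided relative of Šidák's inequality. It is close to inequalities in Mulgund's proof of the weak simplex conjecture [16], where the thresholds $z+M(z)$ appear and the product inequality of Milman, Nakamura and Tsuji is used. We claim no novelty for it, but give a direct proof.

**Lemma 6.** Let $X_1,\dots,X_N$ be jointly Gaussian standard normal variables with arbitrary correlations. For all real $z_i$,
$$\Pr\big(X_i\le z_i+M(z_i)\text{ for all }i\big)\ge\prod_i\Phi(z_i).$$

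**Proof.** The function $M$ is a decreasing bijection from $\mathbb R$ to $(0,\infty)$. The function $H(z)=z+M(z)$ is positive, and $H'(z)=\operatorname{Var}(X_1\mid X_1\le z)\in(0,1)$. So its inverse $\zeta$ satisfies $\zeta'>1$.

Write $X_i=\langle Z,e_i\rangle$ with $Z$ standard Gaussian and $e_i$ unit vectors. After dropping redundant constraints, we may assume that the $e_i$ are distinct. On the compact set $\prod_i[H(z_i),\infty]$ consider the continuous function
$$\Psi(s)=\log\Pr(E_s)-\sum_i\log\Phi(\zeta(s_i)),\qquad E_s=\{X_i\le s_i\text{ for all }i\}.$$
It vanishes at $(\infty,\dots,\infty)$. It therefore suffices to show that a minimizer $s$ has no finite coordinate. Suppose it has one, and discard the infinite coordinates.

Let $q_i$ be the density of $X_i$ given $E_s$. On $(-\infty,s_i]$ it is proportional to
$$\varphi(y)\Pr(X_j\le s_j\text{ for all }j\ne i\mid X_i=y).$$
The second factor is log-concave by Prékopa's theorem. It is continuous at $s_i$, because the $e_j$ are distinct and the $s_j$ are positive. Put $a_i=q_i(s_i)=\partial_i\log\Pr(E_s)$. Minimality gives
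$$a_i\ge M(\zeta(s_i))\,\zeta'(s_i)>M(\zeta(s_i))>0 .$$
By the divergence theorem, $\mathbb E[Z\mid E_s]=-\sum a_ie_i$. Hence
$$\sum_ia_i\,\mathbb E[X_i\mid E_s]=-\Big|\sum_ia_ie_i\Big|^2\le0,$$
so some $q_i$ has mean at most $0$.

For this $i$, choose $z$ with $M(z)=a_i$. Then $z<\zeta(s_i)$. The probability density $\tilde q(y)=\varphi(y-s_i+z)/\Phi(z)$ on $(-\infty,s_i]$ has mean $s_i-H(z)>0$. The ratio $q_i/\tilde q$ is log-concave and equals $1$ at $s_i$. So $\{q_i\ge\tilde q\}$ is an interval with right endpoint $s_i$, and the mean of $q_i$ is at least that of $\tilde q$. This is a contradiction. ∎

## 5. Proof of Theorem 2

Write $v=v(D)$ and $L=\log\Lambda$. If $Kv>L$, then $e^{-Kv}<1/\Lambda$ and there is nothing to prove. So assume $Kv\le L$. Put
$$T=40L,\qquad\sigma^2=\frac T{\lambda\Delta}.$$
By (7), $n\sigma^2\le8T/\Lambda$.

**Step 1: the perturbation.** Let $U$ be Haar distributed on $O(n)$ or $U(n)$. Let $Z\in\mathbb L^{(n-p)\times p}$ be independent of $U$, with independent $N(0,1)$ real coordinates. Set
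$$P_0=\begin{pmatrix}I_p&0\\0&0\end{pmatrix},\quad A=\begin{pmatrix}0&-Z^*\\Z&0\end{pmatrix},\quad P=UP_0U^*,\quad P'=Ue^{\sigma A}P_0e^{-\sigma A}U^* .$$
The matrix $Ue^{\sigma A}$ is Haar distributed and independent of $A$, and $-A$ has the same law as $A$. So $P$ and $P'$ are uniform, and the pair $(P,P')$ is exchangeable.

In Steps 1–4 fix one codeword $Q$. Let $f=f(P,Q)$ and $f'=f(P',Q)$. Let $S=U^*(I-Q)U$, with blocks $S_{ij}$. Since $S$ is a projector,
$$f=\operatorname{tr}S_{11},\qquad\|S_{21}\|_F^2=\operatorname{tr}(S_{11}-S_{11}^2)=V,$$
and $V>0$ almost surely.

The matrix $\mathbb E\,e^{\sigma A}P_0e^{-\sigma A}$ commutes with all block-diagonal isometries and has trace $p$. So it equals $(1-\nu)P_0+\nu\frac pnI$ for a scalar $\nu$. Taking the trace against $I-P_0$ gives
$$\nu\,\frac{p(n-p)}n=\mathbb E\operatorname{tr}\sin^2\big(\sigma\sqrt{Z^*Z}\big).$$
We have $x^2-x^4\le\sin^2x\le x^2$, $\mathbb E\operatorname{tr}Z^*Z=\beta p(n-p)$ and $\mathbb E\operatorname{tr}(Z^*Z)^2\le Cnp(n-p)$. Hence
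$$\nu=\beta n\sigma^2\big(1+O(T/\Lambda)\big),\qquad\mathbb E[f'\mid U]=f+\nu(\mu-f).$$

The term of $f'$ that is linear in $Z$ is $2\sigma\operatorname{Re}\operatorname{tr}(S_{21}^*Z)$. We may therefore write
$$f'=f+\nu(\mu-f)-sX+\mathcal E,\qquad s=2\sigma\sqrt V,\quad X=-\frac{\operatorname{Re}\operatorname{tr}(S_{21}^*Z)}{\sqrt V}.\tag{14}$$
Given $U$, the variable $X$ is standard normal and $\mathcal E$ has mean zero.

Call $Q$ *active* if $-T\le\lambda(f-D)\le8T$. This event depends only on $U$. By (8) and $V\le G(f)$, an active codeword satisfies
$$\tfrac74T\le\lambda\nu(\mu-f)\le3T,\qquad\lambda^2s^2=4TV/G\le5T.\tag{15}$$
By Proposition 5(3), $\Pr(\text{active})\le ve^{C_1T}$ for an absolute constant $C_1$.

**Step 2: the remainder is small.** Let $S_Z=e^{-\sigma A}Se^{\sigma A}$, so that $f'=\operatorname{tr}P_0S_Z$. A unit variation of $Z$ gives a variation $\dot A$ with $\|\dot A\|_F=\sqrt2$. By Duhamel's formula, the corresponding derivative of $f'$ is
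$$\sigma\int_0^1\operatorname{tr}\big(e^{y\sigma A}[P_0,S_Z]e^{-y\sigma A}\dot A\big)\,dy .$$
The derivative of $\mathcal E$ is this quantity minus its value at $Z=0$.

For any matrix $N$ we have $\|[P_0,N]\|_F\le\|N\|_F$. Since $A$ is skew-adjoint, we also have $\|e^{yA}Ne^{-yA}-N\|_F\le|y|\,\|[A,N]\|_F$. Therefore
$$|\nabla_Z\mathcal E|\le\sqrt2\,\sigma^2\big(\|[A,S]\|_F+\|[A,[P_0,S]]\|_F\big).\tag{16}$$

We bound the second moments of these norms given $U$, for an active codeword. Let $N$ be either $[P_0,S]$ or the off-diagonal block part of $S$. Then $\|N\|_F^2=2V$. Since $\mathbb EA^*A\le\beta nI$, (7) and (8) give
$$\mathbb E\|[A,N]\|_F^2\le8\beta nV\le Cu.$$

The commutator of $A$ with the block-diagonal part of $S$ has squared norm $2\|ZS_{11}-S_{22}Z\|_F^2$. Let $\xi_1,\dots,\xi_p$ and $\eta_1,\dots,\eta_{n-p}$ be the eigenvalues of $S_{11}$ and $S_{22}$. They lie in $[0,1]$ and sum to $f$ and $r-f$ respectively. So
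$$\mathbb E\|ZS_{11}-S_{22}Z\|_F^2=\beta\sum_{i,j}(\xi_j-\eta_i)^2\le\beta\sum_{i,j}\big[\xi_j(1-\eta_i)+\eta_i(1-\xi_j)\big]=\beta\big(w(f)+u(f)\big)\le Cu .$$

For $j\ge2$, the Maurey–Pisier inequality [18] states that $\|\chi-\mathbb E\chi\|_{L^j}\le C\sqrt j\,\|\nabla\chi\|_{L^j}$ for smooth functions $\chi$ of a standard Gaussian vector. Also, the $L^j$ norm of a seminorm of a Gaussian vector is at most $C\sqrt j$ times its $L^2$ norm. With (16), these give $\|\mathcal E\|_{L^j}\le Cj\sigma^2\sqrt u$ conditionally on $U$.

Note that $\lambda\sigma^2\sqrt u=2T/(\beta\sqrt\Lambda)$. Take $j=(C_1+1)T$ and
$$\varepsilon=C_2T^2/\sqrt\Lambda$$
with $C_2$ large. Markov's inequality gives
$$\Pr(\text{active},\ \lambda|\mathcal E|>\varepsilon)\le ve^{C_1T}e^{-j}=ve^{-T}.\tag{17}$$

**Step 3: inactive codewords rarely cover $P'$.** By Proposition 5(1), $\Pr(f<D-T/\lambda)\le ve^{-T}$. By exchangeability,
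$$\Pr(f'\le D,\ f>D+8T/\lambda)=\Pr(f\le D,\ f'>D+8T/\lambda).$$
By (14) and (15), the event on the right implies one of the following:

- $f<D-T/\lambda$;
- $Q$ is active and $\lambda|\mathcal E|>\varepsilon$;
- $Q$ is active, $f\le D$ and $-\lambda sX>4T$.

The last event has probability at most $v\,e^{-(4T)^2/(10T)}\le ve^{-T}$. Altogether,
$$\Pr(\text{inactive},\ f'\le D)\le4ve^{-T}.\tag{18}$$
Call $Q$ *bad* if the event in (17) or the event in (18) occurs.

**Step 4: replacing a ball by a half-space.** For active $Q$ define
$$z=\frac{f+\nu(\mu-f)-D-2\varepsilon/\lambda}s ,$$
which is a function of $U$. By (15), $z\ge(T/2)/\sqrt{5T}=\sqrt{2L}$. So $\Phi(-z)\le1/\Lambda$ and $M(z)\le1/\Lambda$, and hence $\lambda sM(z)<\varepsilon$.

If $Q$ is active and not bad, then (14) gives
$$X\le z+M(z)\ \Longrightarrow\ f'>D,\qquad\qquad X>z\ \Longrightarrow\ f'\le D+3\varepsilon/\lambda.\tag{19}$$
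Since $P'$ is uniform, the second implication, (17) and Proposition 5(3) give
$$\mathbb E[\Phi(-z);\text{ active}]\le v(D+3\varepsilon/\lambda)+ve^{-T}\le(1+C\varepsilon)v .$$
Because $\Phi(-z)\le1/\Lambda$, it follows that
$$\mathbb E[-\log\Phi(z);\text{ active}]\le(1+C\varepsilon)v.\tag{20}$$

**Step 5: all codewords together.** Given $U$, the variables $X_i$ attached to the codewords $Q_i$ are jointly Gaussian. Lemma 6, Jensen's inequality and (20) give
$$\Pr\big(X_i\le z_i+M(z_i)\text{ for all active }i\big)\ge\mathbb E\prod_{i\text{ active}}\Phi(z_i)\ge e^{-(1+C\varepsilon)Kv}.$$
On this event, if no codeword is bad, then (19) and the definition of "bad" show that $f(P',Q_i)>D$ for all $i$. Hence
$$\Pr\Big(\min_if(P',Q_i)>D\Big)\ge e^{-(1+C\varepsilon)Kv}-5Kve^{-T}\ge e^{-Kv}-C\varepsilon .$$
The last step uses $xe^{-x}\le1$ and $Kv\le L$. Since $P'$ is uniform, the theorem follows. ∎

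## 6. Proof of Theorem 3

Let $L=\log\Lambda$, $\eta=\Lambda^{-1/6}L^2$ and $t_\pm=D\pm L/\lambda_*$. Let $K$ be such that $x=Kv(D)\in[1/4,1]$. By Proposition 5(4),
$$Kv(D+y/\lambda_*)=xe^{y+O(\eta)}\qquad(|y|\le L).$$
The logarithm of a standard exponential variable has mean $-\gamma$, so $\int_{\mathbb R}(e^{-xe^y}-\mathbf 1_{y<0})\,dy=-\gamma-\log x$. Therefore
$$\lambda_*\int_{t_-}^{t_+}\big(e^{-Kv(t)}-\mathbf 1_{t<D}\big)\,dt=-\gamma-\log x+O(\eta).\tag{21}$$
For a code of size $K$, put $N(t)=\Pr(\min_if(P,Q_i)>t)$. Its distortion minus $D$ equals $\int_0^\infty(N(t)-\mathbf 1_{t<D})\,dt$.

**Lower bound.** The range $t>t_+$ contributes a nonnegative amount. By the union bound and Proposition 5(1),
$$\int_0^{t_-}(1-N(t))\,dt\le\frac{Kv(t_-)}{\lambda(t_-)}\le\frac C{\lambda\Lambda}.$$
On $[t_-,t_+]$, Theorem 2 and (8) give $N(t)\ge e^{-Kv(t)}-CL^2/\sqrt\Lambda$. With (21),
$$\lambda_*(D^*(K)-D)\ge-\gamma-\log x-O(\eta).$$

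**Upper bound.** For independent uniform codewords, $\mathbb EN(t)=(1-v(t))^K\le e^{-Kv(t)}$. The range $t<t_-$ contributes a nonpositive amount, so only $t>t_+$ remains to be bounded.

Let $t_1=(D+\mu)/2$. By (7), $\Delta(t_1)\ge1$ and $t_1-t_+\ge(\mu-D)/4$. We have $Kv(t_+)\ge c\Lambda$. So parts 2 and 3 of Proposition 5 give
$$Kv(t)\ge c\Lambda\lambda\cdot(t-t_+)\quad\text{on }[t_+,t_1].$$
This interval therefore contributes at most $C/(\lambda\Lambda)$.

Next, by Proposition 5(1) and (7),
$$\int_{t_1}^\infty(1-v)=\mu-t_1+\int_0^{t_1}v\le\mu-D+\frac1\lambda\le2(\mu-D).$$
Since $v(D)\le e^{-c\Lambda}$, we have $K\ge2$. Thus
$$\int_{t_1}^\infty(1-v)^K\le2(\mu-D)\,e^{-Kv(t_1)/2}\le2(\mu-D)\,e^{-c\Lambda\lambda\cdot(\mu-D)}\le\frac C{\lambda\Lambda}.$$

**Conclusion.** For $Kv(D)\in[1/4,1]$, both $D^*(K)$ and the expected distortion of a random code equal
$$D-\frac{\gamma+\log(Kv(D))+O(\eta)}{\lambda_*}.$$
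Both quantities are nonincreasing in $K$, and $e^{-\gamma}$ lies in the interior of $[1/4,1]$. Increasing $K$ by one changes $Kv(D)$ by at most $e^{-c\Lambda}$. So each quantity first drops to $D$ or below when $Kv(D)=e^{-\gamma}+O(\eta)$. Finally, $\eta=O(\Lambda^{-1/7})$. ∎

## 7. Proof of Corollary 4

**(a)** For large $n$ we have $k=p$ and $\Lambda\ge c_{p,q,\eta}n$. Also $\tau$ is bounded and $\vartheta\ge c_{p,q,\eta}\sqrt n$. By Theorem 1, $v(D)=\tilde v(D)(1+O(1/n))$. Moreover
$$\frac{\tilde v(D)}{\mathfrak cD^m(1-D/p)^{pb}}=m\int_0^1y^{m-1}\big(1+\tau(1-y)\big)^{pb}dy=1+O(1/n).$$
Here the constants depend on $p,q,\eta$. Now apply Theorem 3.

**(b)** As $D\to0$ we have $\Lambda\to2m/\beta$ and $v(D)\sim\mathfrak cD^m$. So $\mathfrak cD^mK^*(D)=e^{-\gamma}(1+O(m^{-1/7}))$ for all small $D$. Invert this relation using the monotonicity of $D^*$, and take $m$-th roots.

**(c)** We use Zador's theorem on manifolds [19]. On a compact $d$-dimensional Riemannian manifold, the least mean squared geodesic distance from a uniform point to a $K$-point set is asymptotic to $d\,\mathsf G_d(\mathrm{Vol}/K)^{2/d}$.

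Apply this to $\mathcal G_{d+1,1}(\mathbb R)$. Here $m=d/2$ and $\mathfrak c=\omega_d/\mathrm{Vol}$, where $\omega_d$ is the volume of the unit ball of $\mathbb R^d$. The chordal distance is the sine of the geodesic distance. Adding to any code $o(K)$ points that form an $o(1)$-net shows that the two distances give the same asymptotics. So (b) yields
$$d\,\mathsf G_d\,\omega_d^{2/d}=1-2\gamma/d+O(d^{-8/7}).$$
By Stirling's formula, $\omega_d^{-2/d}=\frac d{2\pi e}(\pi d)^{1/d}(1+O(d^{-2}))$, and the claim follows.

**(d)** Take $\mathbb L=\mathbb R$, $p=q=1$ and $K=N/2$, and choose $D$ with $v(D)=2/N$. The variable $n(1-f)$ converges in law to $\chi^2_1$, so $v(D)\to0$ forces $y=n(1-D)\to\infty$. Then $\Lambda\ge(y-1)^2/y\to\infty$. Theorem 2 gives the upper bound, and random centres give the lower bound. ∎

## References

1. W. Dai, B. Rider, Y. Liu, Unequal dimensional small balls and quantization on Grassmann manifolds, arXiv:0705.2278.
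2. W. Dai, Y. Liu, B. Rider, Quantization bounds on Grassmann manifolds and applications to MIMO communications, *IEEE Trans. Inf. Theory* 54 (2008).
3. A. Barg, D. Nogin, Bounds on packings of spheres in the Grassmann manifold, *IEEE Trans. Inf. Theory* 48 (2002).
4. W. Dai, B. Rider, Y. Liu, Volume growth and general rate quantization on Grassmann manifolds, *Proc. GLOBECOM* (2007).
5. R.-A. Pitaval, L. Wei, O. Tirkkonen, J. Corander, Volume of metric balls in high-dimensional complex Grassmann manifolds, arXiv:1508.00256.
6. S. Kumar, R.-A. Pitaval, L. Wei, Volume of metric balls in real Grassmann manifold with an application to frames, *Proc. ISITA* (2016).
7. P. Forrester, S. Kumar, Differential recurrences for the distribution of the trace of the β-Jacobi ensemble, arXiv:2011.00787.
8. P. Vivo, S. Majumdar, O. Bohigas, Distributions of conductance and shot noise and associated phase transitions, *Phys. Rev. Lett.* 101 (2008).
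9. E. Riegler, H. Bölcskei, G. Koliander, Lossy compression of general random variables, arXiv:2111.12312.
10. P. Erdős, L. Few, C. A. Rogers, The amount of overlapping in partial coverings of space by equal spheres, *Mathematika* 11 (1964).
11. S. Hoehner, G. Kur, On the optimality of random partial sphere coverings in high dimensions, arXiv:2501.10607.
12. P. Zador, Asymptotic quantization error of continuous signals and the quantization dimension, *IEEE Trans. Inf. Theory* 28 (1982).
13. J. H. Conway, N. J. A. Sloane, A lower bound on the average error of vector quantizers, *IEEE Trans. Inf. Theory* 31 (1985).
14. O. Ordentlich, The Voronoi spherical CDF for lattices and linear codes: new bounds for quantization and coding, arXiv:2506.19791.
15. A. Ruzmaikina, M. Aizenman, Characterization of invariant measures at the leading edge for competing particle systems, *Ann. Probab.* 33 (2005).
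16. A. Mulgund, Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture, arXiv:2607.14087.
17. G. Aubrun, S. Szarek, *Alice and Bob Meet Banach*, AMS, 2017.
18. G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206 (1986).
19. P. M. Gruber, Optimum quantization and its applications, *Adv. Math.* 186 (2004).
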